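# A one-homotopy proof that the order of a quasigroup quandle annihilates its torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki and Yang proved that the order of a finite quasigroup quandle annihilates the torsion of its rack homology. We give a short proof from the definitions. The chains with coefficient sum zero form a free right module under concatenation, generated by differences of constant words. A single homotopy therefore suffices, and its verification reduces to one line on these generators.

## 1. The theorem and what is new

A *quandle* is a nonempty set $Q$ with an operation $*$ such that $a*a=a$, $(a*b)*c=(a*c)*(b*c)$, and every map $a\mapsto a*y$ is bijective. It is a *quasigroup* (or *Latin*) quandle if every map $y\mapsto a*y$ is also bijective.

Let $C_n$ be the free abelian group on the words $x_1\cdots x_n$ in the alphabet $Q$. We multiply chains by concatenation, so $a^j$ means the letter $a$ repeated $j$ times. For a chain $c$, we obtain $c*y$ by applying $*y$ to every letter. The *rack homology* $H_n^R(Q)$ is the homology of $C$ with the boundary

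$$
\partial(x_1\cdots x_n)=\sum_{i=1}^n(-1)^i\bigl(x_1\cdots x_{i-1}-(x_1\cdots x_{i-1})*x_i\bigr)\,x_{i+1}\cdots x_n. \tag{1}
$$

**Theorem 1** (Przytycki–Yang [PY, Theorem 2.1]). *If $Q$ is a finite quasigroup quandle, then $|Q|$ annihilates the torsion subgroup of $H_n^R(Q)$ for every $n$.*

### Previous results

Litherland and Nelson [LN] proved the bound $|Q|^n$. Niebrzydowski and Przytycki proved Theorem 1 for the dihedral quandle of order 3 [NP1] and conjectured it in general [NP2]. Nosaka [N1] proved the Alexander case.

The only general proof I know in the literature is that of [PY]. It uses two families of chain maps and two families of homotopies. It verifies the homotopies face by face, in eleven index cases, and joins them into a sequence whose length grows with $n$.

Saki and Faghihi [SF] recently proved the bound $|\mathrm{Inn}(Q)|$ for all finite connected quandles. Here $\mathrm{Inn}(Q)$ is the permutation group generated by the maps $*y$, and *connected* means that it is transitive. Their result does not give Theorem 1: the quasigroup quandle $\mathbb Z/9$ with $a*b=2a-b$ has $|\mathrm{Inn}(Q)|=54$. They use transfers, and they split the homology inductively using the chain maps that delete and double the first letter (see also [C] and [N2, §4]).

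That splitting could be combined with the first homotopy of [LN] to give another proof of Theorem 1, although I have not seen this written down. Such a proof needs the homotopy, both auxiliary chain maps, and an induction on the homology groups.

### What is new

The new ingredient is the free-module decomposition (3), used together with the fact that $\partial h+h\partial$ is a module map. The resulting proof has one homotopy $h$. It needs no auxiliary chain maps, no case analysis of faces, no induction on homology groups, and no quoted results.

Some ingredients are old. Inserting the sum of all elements is the classical averaging argument for finite groups, used for racks in [LN]. The recursion (2) is also in [LN], and products of rack chains are studied in [C, CFLM]. The words in the telescoping sum (4) occur in the "repeater" maps of [PY]. Expanding $h$ by (4) recovers a signed sum of their homotopies, up to a base-point term. The module structure is what removes the need to compute the faces of these terms.

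Section 2 is the complete proof. Section 3 contains by-products.

## 2. Proof of Theorem 1

Put $q=|Q|$, and let $J_n\subset C_n$ be the group of chains whose coefficients sum to zero. Thus $J_0=0$. Formula (1) shows that every boundary lies in $J$, that constant words are cycles (as $a*a=a$), and that

$$
\partial(cy)=(\partial c)\,y+(-1)^{n+1}(c-c*y)\qquad(c\in C_n,\ y\in Q). \tag{2}
$$

**Step 1: a decomposition.** For $j\ge1$, let $U_j$ be the span of the cycles $a^j-b^j$ with $a,b\in Q$. We claim that concatenation is an isomorphism

$$
\bigoplus_{j=1}^n U_j\otimes C_{n-j}\;\xrightarrow{\ \cong\ }\;J_n. \tag{3}
$$

Fix $o\in Q$. The differences $x_1\cdots x_n-o^n$ span $J_n$, and they telescope:

$$
x_1\cdots x_n-o^n=\sum_{j=1}^{n-1}\bigl(x_j^{\,j}-x_{j+1}^{\,j}\bigr)\,x_{j+1}\cdots x_n+\bigl(x_n^{\,n}-o^n\bigr). \tag{4}
$$

So the map is onto. Both sides are free abelian of rank $\sum_{j=1}^n(q-1)q^{n-j}=q^n-1$, so it is an isomorphism.

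**Step 2: the homotopy.** Let $N=\sum_{y\in Q}y\in C_1$. By (3) we may define $h\colon J_n\to C_{n+1}$ by

$$
h(uw)=(-1)^{j+1}\,uNw\qquad(u\in U_j,\ w\in C_{n-j}).
$$

Clearly $h(cy)=(hc)\,y$. Also $h(c*y)=(hc)*y$, because $*y$ preserves $U_j$ and fixes $N$. Hence, for $c\in J_n$, formula (2) gives

$$
\begin{aligned}
\partial h(cy)&=(\partial hc)\,y+(-1)^{n+2}\bigl(hc-(hc)*y\bigr),\\
h\partial(cy)&=(h\partial c)\,y+(-1)^{n+1}\bigl(hc-(hc)*y\bigr).
\end{aligned}
$$

Adding these, we see that $E=\partial h+h\partial$ satisfies $E(cy)=E(c)\,y$. So $E$ is determined by its values on the cycles $u=a^j-b^j$. For these, (2) gives

$$
E(u)=(-1)^{j+1}\partial(uN)=\sum_{y\in Q}(u-u*y)=qu-\sum_{y\in Q}\bigl((a*y)^j-(b*y)^j\bigr)=qu,
$$

since $a*y$ and $b*y$ each run once through $Q$ by the quasigroup property. Therefore

$$
\partial h+h\partial=q\cdot\mathrm{id}\quad\text{on }J. \tag{5}
$$

**Step 3: conclusion.** Let $z$ be a cycle representing a torsion class. A nonzero multiple of $z$ is a boundary, so the coefficients of $z$ sum to zero. By (5), $qz=\partial(hz)$. ∎

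## 3. By-products

The coefficient sum $H_n^R(Q)\to\mathbb Z$ sends $[o^n]$ to $1$, and (5) shows that $q$ annihilates its kernel. So the proof also shows that $H_n^R(Q)$ has rank one, a fact that [PY] quotes from [EG, LN].

### Quandle homology

Let $D\subset C$ be the subcomplex spanned by the words with two equal adjacent letters. The *quandle homology* is $H_n^Q(Q)=H_n(C/D)$. In [PY] the next statement is deduced from the splitting theorem of [LN]. Here it follows directly from (5).

**Corollary 2** [PY]. *If $Q$ is a finite quasigroup quandle, then $|Q|\,H_n^Q(Q)=0$ for $n\ge2$.*

*Proof.* For $n\ge2$, formula (4) gives

$$
h(x_1\cdots x_n-o^n)\equiv(x_1-x_2)\,N\,x_2\cdots x_n\pmod D.
$$

If $x_1\cdots x_n\in D$, then either $x_1=x_2$ or $x_2\cdots x_n\in D$, so the right side lies in $D$. Since $D_0=D_1=0$, we get $h(J\cap D)\subset D$ in all degrees.

Now let $z\in C_n$ with $n\ge2$ and $\partial z\in D$. After subtracting a multiple of $o^n\in D$, we may assume $z\in J_n$. Then $qz-\partial hz=h\partial z\in D$. ∎

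### Other finite quandles

The quasigroup property was used only to evaluate $E(u)$. For any finite quandle, define its *Laplacian* $L\colon U_1\to U_1$ by

$$
L(u)=\sum_{y\in Q}(u-u*y).
$$

**Theorem 3.** *Let $Q$ be a finite quandle. A positive integer $m$ annihilates the torsion of every $H_n^R(Q)$ in each of the following cases:*

*(a) $Q$ is connected and $m=|\mathrm{Inn}(Q)|$;*

*(b) $mU_1\subset L(U_1)$.*

Part (a) is the rack homology theorem of [SF]. I have not seen part (b) elsewhere, though [PY2] gives bounds for a particular class of non-quasigroup quandles. Theorem 1 is the case $L=q\cdot\mathrm{id}$ of (b).

*Proof.* Step 1 holds for every finite quandle. Suppose we have homomorphisms $\varphi\colon U_j\to C_{j+1}$ that commute with every $*y$ and satisfy $\partial\varphi(u)=mu$. Put $h(uw)=\varphi(u)w$. Then $E(cy)=E(c)y$ exactly as in Step 2, and $E(u)=mu$. So Step 3 applies with $m$ in place of $q$. It remains to find $\varphi$.

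(a) By connectedness, the boundaries $\partial(a^jy)=\pm\bigl(a^j-(a*y)^j\bigr)$ span $U_j$. Since $U_j$ is free abelian, there is a homomorphism $s\colon U_j\to C_{j+1}$ with $\partial s=\mathrm{id}$. The letterwise right action of $G=\mathrm{Inn}(Q)$ commutes with $\partial$, so we can take

$$
\varphi(u)=\sum_{g\in G}s(u\cdot g^{-1})\cdot g.
$$

(b) The map $L$ commutes with every $*y$ by self-distributivity. It is injective because its cokernel is finite. So $M=mL^{-1}$ is an endomorphism of $U_1$ commuting with every $*y$. Transport $L$ and $M$ to $U_j$ along the equivariant isomorphism $a-b\mapsto a^j-b^j$, and put $\varphi(u)=(-1)^{j+1}(Mu)N$. By (2), $\partial\varphi(u)=LMu=mu$. ∎

**Example.** Let $Q$ be the set of transpositions in $S_k$, $k\ge4$, under conjugation. Then $L$ is the Laplacian of the line graph of $K_k$, restricted to vectors with coordinate sum zero. Its eigenvalues there are $k$ and $2k-2$, so $L(3k-2-L)=2k(k-1)$. By (b), $2k(k-1)$ annihilates the torsion in every degree, whereas (a) gives $k!$.
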